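# A short proof of strong order one for the drift-implicit CIR scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfonsi proved that the drift-implicit square-root Euler scheme for the Cox–Ingersoll–Ross process converges with order one in $L^p$, uniformly in time, when $a>\sigma^2$ and $1\le p<4a/(3\sigma^2)$. We give a short, self-contained proof based on one deterministic induction and one exponential martingale. It imports no moment estimate for the process or for the scheme. It also gives the larger range $0<p<4a/\sigma^2-2$.

## 1. The result

Fix $x,\sigma,T>0$, $k\in\mathbb R$ and $a>\sigma^2/2$, and let $W$ be a standard Brownian motion. The CIR equation
$$dX_t=(a-kX_t)\,dt+\sigma\sqrt{X_t}\,dW_t,\qquad X_0=x,$$
has a unique strong solution, which is strictly positive by Feller's test. Put
$$\alpha=\frac{4a-\sigma^2}{8},\qquad \kappa=-\frac k2,\qquad \gamma=\frac\sigma2,\qquad \nu=\frac{2\alpha}{\gamma^2}-1=\frac{4a}{\sigma^2}-2>0 .$$
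By Itô's formula, $Y=\sqrt X$ solves
$$dY_t=f(Y_t)\,dt+\gamma\,dW_t,\qquad Y_0=y_0:=\sqrt x,\qquad f(y)=\frac{\alpha}{y}+\kappa y. \tag{1}$$

For an integer $n\ge1$, let $h=T/n$ and $t_j=jh$. The scheme of [1], in the continuous-time form of [2], is $\hat X=\hat Y^2$. Here $\hat Y_0=y_0$, and $\hat Y_t$ is the positive solution of
$$\hat Y_t=\hat Y_{t_j}+(t-t_j)f(\hat Y_t)+\gamma(W_t-W_{t_j}),\qquad t\in(t_j,t_{j+1}]. \tag{2}$$

Call $n$ *admissible* if $\kappa h<1$, that is, if $n>\frac T2\max(-k,0)$. For such $n$ and $0<\tau\le h$, the map $y\mapsto y-\tau f(y)$ is a bijection from $(0,\infty)$ onto $\mathbb R$, so the scheme is well defined. The statement in [2] writes a non-strict inequality for $n$, but equality has to be excluded: if $\kappa h=1$, then (2) has no positive solution at $t=h$ on the event $\{y_0+\gamma W_h\ge0\}$.

We write $g^*=\sup_{0\le t\le T}|g_t|$ for a path $g$, and $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$ for $p>0$.

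> **Theorem.** Let $0<p<4a/\sigma^2-2$. There is a constant $K_p$ such that, for every admissible $n$,
> $$\Big\|\sup_{0\le t\le T}|\hat X_t-X_t|\Big\|_p\le K_p\,\frac Tn .$$

If $a>\sigma^2$, then $4a/(3\sigma^2)<4a/\sigma^2-2$. The theorem therefore contains Alfonsi's main theorem [2, Theorem 2], for every $k\in\mathbb R$ and with the supremum over all times.

## 2. Previous work and what is new

Dereich, Neuenkirch and Szpruch [3] proved order $1/2$ for $1\le p<2a/\sigma^2$, up to a logarithm caused by linear interpolation. Hutzenthaler, Jentzen and Noll [4] obtained lower positive rates for all $p\ge1$ whenever $4a>\sigma^2$.

Order one was proved by Alfonsi [2] for $a>\sigma^2$ and $1\le p<4a/(3\sigma^2)$. Independently, Neuenkirch and Szpruch [5] proved it at the grid points for $2\le p<4a/(3\sigma^2)$. These are the best order-one strong results for this scheme, and the simplest proofs, that I know of.

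- The proof in [2] solves the error recursion using products of random coefficients. It introduces a weighted martingale, controls the random weights by Abel summation, and then makes a second estimate between grid points.
- The proof in [5] squares the error recursion. It then uses moment estimates for the local errors, a discrete martingale inequality, Young's inequality and two applications of Gronwall's lemma.

Both proofs need two further inputs. One is the inverse moment bound $\sup_{t\le T}\mathbb E X_t^{-q}<\infty$ for $q<2a/\sigma^2$, usually derived from the explicit law of $X_t$. The other is a separately proved moment bound for the scheme.

The present proof replaces these stability arguments and both inputs by two short lemmas.

1. **The scheme is a Lipschitz function of its driving path**, in the supremum norm and uniformly in $n$ (Lemma 1). Both the exact solution and the constant path $y_0$ solve the scheme for suitable driving paths. This one fact gives the error bound at all times and all the positive moment bounds.
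2. **One random variable dominates both singular integrals**, $\int Y^{-3}dt$ and $(\int Y^{-4}dt)^{1/2}$ (Lemma 2). Bounding these integrals path by path is also what enlarges the range of $p$. Order one in $L^2$ now needs $a>\sigma^2$ instead of $a>\frac32\sigma^2$. In $L^1$ it needs $a>\frac34\sigma^2$ instead of $a>\sigma^2$.

The linearisation of the error, the Itô expansion of the quadrature error and the final use of Hölder's inequality are as in [2]. Lemma 1 is an analogue of the classical Lipschitz bound for the Skorokhod reflection map. Measuring stability by accumulated local errors is the idea behind Spijker's norm in numerical analysis. The local martingale in Lemma 2 is the one used to change the index of a Bessel process; see [7] and [6, Chapter XI].

Besides Itô calculus, we use only two textbook inequalities [6, Chapters II and IV].

- *Maximal inequality.* A nonnegative continuous local martingale $Z$ with $Z_0=1$ satisfies $\mathbb P(Z^*\ge z)\le1/z$ for $z>0$.
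- *Burkholder–Davis–Gundy (BDG) inequality.* For every $r>0$, a continuous local martingale $M$ with $M_0=0$ satisfies $\|M^*\|_r\le C_r\|\langle M\rangle_T^{1/2}\|_r$. In particular, $W^*$ has moments of all orders.

## 3. The proof

Let $n$ be admissible and let $w:[0,T]\to\mathbb R$ be continuous with $w_0=0$. We say that a path $u:[0,T]\to(0,\infty)$ is *driven by* $w$ if $u_0=y_0$ and
$$u_t=u_{t_j}+(t-t_j)f(u_t)+w_t-w_{t_j}\qquad\text{for } t\in(t_j,t_{j+1}],\ 0\le j<n. \tag{3}$$
Thus $\hat Y$ is driven by $\gamma W$. With $\kappa^+=\max(\kappa,0)$, set
$$L=2\sup_{n\text{ admissible}}(1-\kappa^+T/n)^{-n}.$$
This is finite because the sequence converges to $e^{\kappa^+T}$. If $k\ge0$, then $L=2$.

**Lemma 1.** *If $u$ and $\tilde u$ are driven by $w$ and $\tilde w$, then $(u-\tilde u)^*\le L\,(w-\tilde w)^*$.*

*Proof.* Put $e=u-\tilde u$, $g=w-\tilde w$ and $\lambda=(1-\kappa^+h)^{-1}\ge1$. Let $t\in(t_j,t_{j+1}]$. We have $f(u_t)-f(\tilde u_t)=\beta e_t$, where $\beta=\kappa-\alpha/(u_t\tilde u_t)\le\kappa$. Hence $\theta:=(1-(t-t_j)\beta)^{-1}$ lies in $(0,\lambda]$. Subtracting the two equations (3) gives $e_t=\theta(e_{t_j}+g_t-g_{t_j})$, that is,
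$$e_t-g_t=\theta\,(e_{t_j}-g_{t_j})+(1-\theta)(-g_t). \tag{4}$$

We show by induction on $j$ that $|e-g|\le(2\lambda^j-1)g^*$ on $[0,t_j]$. This holds for $j=0$, since $e_0=g_0=0$. Assume it for $j$, and let $t\in(t_j,t_{j+1}]$.

- If $\theta\le1$, then (4) is a convex combination of two numbers of modulus at most $(2\lambda^j-1)g^*$.
- If $\theta>1$, then (4) has modulus at most $[\theta(2\lambda^j-1)+\theta-1]\,g^*=(2\theta\lambda^j-1)g^*$.

In both cases $|e_t-g_t|\le(2\lambda^{j+1}-1)g^*$, which completes the induction. Taking $j=n$ gives $e^*\le2\lambda^ng^*\le Lg^*$. ∎

**Lemma 2.** *If $0<r<\nu$, then $\int_0^TY_t^{-3}dt$ and $\big(\int_0^TY_t^{-4}dt\big)^{1/2}$ belong to $L^r$.*

*Proof.* Since $Y$ is continuous and positive, we may define
$$N_t=\gamma\int_0^tY_s^{-1}\,dW_s,\qquad H_t=\langle N\rangle_t=\gamma^2\int_0^tY_s^{-2}\,ds .$$
Itô's formula and (1) give $\log(Y_t/y_0)=\kappa t+N_t+\frac\nu2H_t$. Choose $q\in(r,\nu)$ and put $c=(\nu-q)/2>0$. Then
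$$\Big(\frac{y_0\,e^{\kappa t+cH_t}}{Y_t}\Big)^{q}=\exp\Big(-qN_t-\frac{q^2}{2}H_t\Big)$$
is a positive local martingale starting at $1$. By the maximal inequality, the random variable $\Lambda=\sup_{t\le T}e^{cH_t}/Y_t$ satisfies
$$\mathbb P(\Lambda\ge z)\le \big(y_0e^{-|\kappa|T}z\big)^{-q},\qquad z>0 .$$
Since $r<q$, it follows that $\Lambda\in L^r$. By definition $Y_t^{-1}\le\Lambda e^{-cH_t}$, so for $m=1,2$,
$$\gamma^2\int_0^TY_t^{-2-m}\,dt=\int_0^TY_t^{-m}\,dH_t\le\Lambda^m\int_0^Te^{-mcH_t}\,dH_t\le\frac{\Lambda^m}{mc}.$$
Both quantities in the lemma are therefore at most a constant times $\Lambda$. ∎

**Proof of the Theorem.**

*Step 1: the exact solution solves the scheme with a perturbed driving path.* Let $\tau(s)=s-t_j$ for $s\in(t_j,t_{j+1}]$, and define the Itô integral
$$R_t=\int_0^t\tau(s)\,d\big(f(Y_s)\big).$$
Integration by parts gives
$$R_t-R_{t_j}=(t-t_j)f(Y_t)-\int_{t_j}^tf(Y_s)\,ds,\qquad t\in(t_j,t_{j+1}]. \tag{5}$$
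By (1) and (5), $Y$ is driven by $\gamma W-R$. Lemma 1 yields
$$(\hat Y-Y)^*\le LR^*. \tag{6}$$

*Step 2: upper bounds for $\hat Y$ and $Y$.* The constant path $y_0$ is driven by $t\mapsto-tf(y_0)$. Lemma 1 yields
$$\hat Y^*\le B:=y_0+L\big(\gamma W^*+T|f(y_0)|\big).$$
The variable $B$ has moments of all orders and does not depend on $n$.

By (6), $Y^*\le B+LR^*$ for every admissible $n$. Summing (5) over the steps gives $R^*\le T\sup_{|t-s|\le h}|f(Y_t)-f(Y_s)|$. This tends to $0$ almost surely as $n\to\infty$, by uniform continuity of the path $f(Y)$. Hence $Y^*\le B$ as well. Since $\hat X-X=(\hat Y+Y)(\hat Y-Y)$, we obtain, for every admissible $n$,
$$(\hat X-X)^*\le2LB\,R^*. \tag{7}$$

*Step 3: the perturbation is of order $h$.* Itô's formula gives
$$d\big(f(Y_t)\big)=\big(\alpha(\gamma^2-\alpha)Y_t^{-3}+\kappa^2Y_t\big)\,dt+\gamma\big(\kappa-\alpha Y_t^{-2}\big)\,dW_t .$$
Fix $r\in(p,\nu)$. Insert this formula in the definition of $R$, apply the BDG inequality to the $dW$ integral, and use $0\le\tau\le h$ and $Y^*\le B$. This gives
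$$\|R^*\|_r\le Ch\left(1+\|B\|_r+\Big\|\int_0^TY_t^{-3}dt\Big\|_r+\Big\|\Big(\int_0^TY_t^{-4}dt\Big)^{1/2}\Big\|_r\right),$$
where $C$ depends only on $r,\alpha,\gamma,\kappa,T$. The bracket does not depend on $n$, and it is finite by Lemma 2. Finally, (7) and Hölder's inequality give
$$\|(\hat X-X)^*\|_p\le2L\,\|B\|_{pr/(r-p)}\,\|R^*\|_r\le K_p\,h. \qquad ∎$$

**Remark (general drifts).** Lemma 1 uses only that the difference quotients of $f$ are at most $\kappa$. So (6) holds for any $C^2$ drift with this property on an open interval in which the solution and the scheme take their values. Itô's formula and the BDG inequality then give, for $p\ge1$,
$$\|(\hat Y-Y)^*\|_p\le Lh\left(\Big\|\int_0^T\big|ff'+\tfrac{\gamma^2}2f''\big|(Y_t)\,dt\Big\|_p+C_p\gamma\,\Big\|\Big(\int_0^Tf'(Y_t)^2dt\Big)^{1/2}\Big\|_p\right).$$
This recovers the general result [2, Proposition 3] as well.
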